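# Large solutions of the two-dimensional compressible Navier–Stokes equations with a no-slip wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the barotropic compressible Navier–Stokes equations in a smooth bounded planar domain with the no-slip condition. For large bulk viscosity we construct global strong solutions, and global weak solutions with bounded density, from data of arbitrary size. The initial density must be positive and Hölder continuous near the wall. Elsewhere it may vanish and, for weak solutions, be discontinuous. We also show that some regularity at the wall is necessary: there are bounded initial densities, arbitrarily close to a constant, for which no Hoff-type solution with bounded density exists on any time interval.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded connected domain, not necessarily simply connected. We study

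$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mathcal Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\\
u|_{\partial\Omega}=0,\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}\tag{1.1}
$$

Here $P=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $\kappa:=\mu+\lambda\ge0$. Put $\nu=2\mu+\lambda$. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $\bar f$ for the mean of a function on $\Omega$, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$.

### Previous results

Danchin and Mucha [1] proved that on $\mathbb T^2$ large data with merely bounded density generate global solutions with bounded density when $\nu$ is large. Liao and Zodji [2] treated the plane. Lei and Xiong [3] removed the restriction on $\nu^{1/2}\|\operatorname{div}u_0\|_2$. The extensions to domains with boundary [4, 5, 6] use slip conditions, as does the recent large-data theory for density-dependent bulk viscosity [7]. Wang, Wu and Zhong [5, Remark 1.3] ask whether analogous results hold under the Dirichlet condition. The difficulty is that the effective viscous flux then satisfies no useful boundary condition.

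For the no-slip problem without symmetry, the results known to me that go beyond the finite-energy solutions of Lions and Feireisl [8] all require smallness.

* Matsumura and Nishida [9] treat data near equilibrium. So does Perepelitsa [10], for weak solutions with $\mu/\kappa$ small and a Hölder condition on the density at the wall.
* Fan and Li [11] obtain global classical solutions in three dimensions for all physical viscosities and **small energy**. The density is positive and regular near the wall and may vanish inside.
* Wang and Zhong [12] obtain weak solutions in the disc with density in $L^{q_0}$, $q_0>4\gamma$, for $1<\gamma<2$, **large $\lambda$ and small energy**. This follows work of Huang, Xin and Yan discussed there.

### New results

Fix $\alpha\in(0,1)$ and an arbitrary $M\ge1$. We assume

$$
\bar\rho_0=1,\quad 0\le\rho_0\le M,\quad u_0\in H_0^1,\quad\|\nabla u_0\|_2\le M,\quad\|\rho_0\|_{C^\alpha(\Omega_{1/M})}\le M,\tag{H1}
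$$

$$
\rho_0\ge1/M\quad\text{in }\Omega_{1/M}.\tag{H2}
$$

The normalization $\bar\rho_0=1$ can always be achieved by scaling. For strong solutions we also assume, for some $q\in[2/(1-\alpha),\infty)$,

$$
\rho_0\in W^{1,q},\qquad u_0\in H^2,\qquad \mathcal Lu_0-\nabla P(\rho_0)\in\sqrt{\rho_0}\,L^2.\tag{H3}
$$

**Theorem 1.** There are $\nu_0,C,c>0$, depending only on $\Omega,\mu,\gamma,\alpha,M$, such that the following hold under (H1) and (H2) for $\nu\ge\nu_0$.

**(a)** Problem (1.1) has a global finite-energy weak solution with $u\in L^\infty(0,\infty;H_0^1)$, $\mathcal Lu-\nabla P\in L^2((0,\infty)\times\Omega)$, and

$$
0\le\rho\le e^{C\nu^{-1/4}}\|\rho_0\|_\infty,\qquad\|\rho(t)-1\|_2\le Ce^{-ct/\nu},
$$

$$
\|\nabla u(t)\|_2\le C\big(t^{-1/2}e^{-ct}+\nu^{-1}e^{-ct/\nu}\big).
$$

**(b)** If (H3) also holds, the unique local strong solution is global and satisfies these bounds.

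**(c)** As $\nu\to\infty$, a subsequence converges weakly to a weak solution of the inhomogeneous incompressible Navier–Stokes equations with the no-slip condition and data $(\rho_0,\rho_0u_0)$. We do not assume $\operatorname{div}u_0=0$.

**(d)** If (H2) is dropped, then for every $\tau>0$ statements (a) and (b) hold on $[0,\tau\nu]$, with constants depending also on $\tau$. Statement (c) remains true.

In particular, (b) applies to every nonnegative $\rho_0\in W^{1,q}$, $q>2$, that is positive on $\partial\Omega$, and to every compatible $u_0\in H^2\cap H_0^1$.

The theorems in [1, 3, 5] require no continuity of the density. Their literal no-slip analogue is false, even locally in time.

**Theorem 2.** Let $\mu>0$, $\kappa\ge0$, $\gamma>1$ and $\eta>0$ be arbitrary. Suppose that near the origin $\Omega$ coincides with $\{x_2>0\}$ and

$$\rho_0(x)=1+\eta\,x_2^2/|x|^2 .$$

Then for no $T>0$ does (1.1) have a weak solution with

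$$
0\le\rho\in L^\infty((0,T)\times\Omega),\quad u\in L^2(0,T;H_0^1),\quad\mathcal Lu-\nabla P\in L^2((0,T)\times\Omega).\tag{1.2}
$$

Write $\dot f=f_t+u\cdot\nabla f$. Since $\mathcal Lu-\nabla P=\rho\dot u$, class (1.2) contains the usual Hoff class for $H^1$ initial velocity, in which $\rho$ is bounded and $\sqrt\rho\,\dot u\in L^2_{t,x}$. One may take $u_0=0$ and $\|\rho_0-1\|_\infty$ arbitrarily small.

Together, the theorems answer the Dirichlet question of [5]. One case remains open: when a regular density vanishes on the wall, we obtain only the long lifespan in (d).

### Method

We use the mechanism of Lei and Xiong [3]. Compensated compactness and an initial time layer give $\nu$-uniform energy estimates. The effective flux $G$ then enters the density equation only through the small quantity $\nu^{-1}\int\|G\|_\infty\,dt$.

At a no-slip wall, $G$ has an additional harmonic part, which we control by the Hölder norm of the density near the wall. Near-wall Hölder norms were used for small data in [10, 11]. For large data the main problem is that interior vacuum could drift to the wall. We exclude this by comparing two rates. In the slow time $t/\nu$, the square root of the vacuum's area decays at rate $1/2$. An explicit kernel shows that its distance to the wall decays at rate at most $3\sqrt3/(4\pi)<1/2$.

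We also use Hoff's material-derivative estimates [13] and a decreasing Hölder exponent in the manner of Bahouri and Chemin [14]. The velocity expansion behind Theorem 2 is modelled on that of Kiselev and Šverák [15].

## 2. Tools

**Local theory** (Sun and Zhang [16]). If $\rho_0\ge0$, $u_0\in H_0^1$ and (H3) holds, there is a unique strong solution on a maximal interval $[0,T^*)$. For $T<T^*$,

$$
\rho\in C([0,T];W^{1,q}),\quad u\in C([0,T];H^2\cap H_0^1)\cap L^2(0,T;W^{2,q}),
$$

$u_t\in L^2(0,T;H_0^1)$, and $\sqrt\rho\,u_t\in L^\infty(0,T;L^2)$. If $T^*<\infty$, then $\rho$ is unbounded on $[0,T^*)\times\Omega$.

**Compensated compactness.** By [17], Hardy–BMO duality and extension to $\mathbb R^2$,

$$
\Big|\int Q\det\nabla u\Big|\le C\|Q\|_{H^1}\|\nabla u\|_2^2\qquad(u\in H_0^1\cap H^2).\tag{2.1}
$$

**Stokes estimates** [18]. For $\bar g=0$, consider

$$
\mu\Delta w+\nabla Q=f,\qquad\operatorname{div}w=0,\qquad w|_{\partial\Omega}=0,\qquad\bar Q=0,\tag{2.2}
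$$

$$
\mu\Delta v+\nabla R=0,\qquad\operatorname{div}v=g,\qquad v|_{\partial\Omega}=0,\qquad\bar R=0.\tag{2.3}
$$

For $1<r<\infty$,

$$
\|w\|_{W^{2,r}}+\|Q\|_{W^{1,r}}\le C\|f\|_r,\qquad\|\nabla v\|_r+\|R\|_r\le C\|g\|_r.\tag{2.4}
$$

The local Schauder estimates give, uniformly for $\beta$ in compact subsets of $(0,1)$,

$$
\|R\|_{C^\beta(\Omega_{\delta/2})}\le C_\delta\big(\|g\|_{C^\beta(\Omega_\delta)}+\|g\|_2\big).\tag{2.5}
$$

In scaled form, they also give

$$
\|\nabla v\|_{L^\infty(\Omega\cap B_r(x))}\le Cr^{-1}\|g\|_2\quad\text{if $g$ is constant in }\Omega\cap B_{2r}(x).\tag{2.6}
$$

Set $L=e\operatorname{diam}\Omega$. Fix a small $d_0>0$ such that normal coordinates are valid in $\Omega_{4d_0}$.

**Lemma 3.** Let $r=|x-x'|$, and let $w,v$ solve (2.2), (2.3). Then

$$
|w(x)-w(x')|\le C\|w\|_{H^2}\,r\sqrt{\log(L/r)},\qquad|w\cdot\nabla d|\le C\|w\|_{H^2}\,d\ \text{ in }\Omega_{d_0}.
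$$

For $x,x'\in\overline{\Omega_{\delta/2}}$,

$$
|v(x)-v(x')|\le C_\delta\big(\|g\|_{L^\infty(\Omega_\delta)}+\|g\|_4\big)\,r\log(L/r).
$$

*Proof.* The first bound follows from Morrey's inequality and $\|\nabla w\|_j\le C\sqrt j\,\|w\|_{H^2}$, with $j=4\log(L/r)$.

Since $w=0$ on the wall and $\operatorname{div}w=0$, both $w\cdot\nabla d$ and its gradient vanish on the wall. The scaled Poincaré and Sobolev inequalities on a boundary ball of radius $2d(x)$ give the second bound.

For the third, (2.4) allows us to assume $r<\delta/16$. Split $g$ into its restrictions to $B_{4r}(x)$, to dyadic annuli out to a radius in $[\delta/4,\delta/2]$, and to the remaining set. Subtract the mean from each piece. By (2.4) and Morrey's inequality, the first piece contributes at most $Cr^{1/2}\|g1_{B_{4r}(x)}\|_4\le Cr\|g\|_{L^\infty(\Omega_\delta)}$. By (2.6), each of the other $O(\log(L/r))$ pieces contributes at most $C_\delta r(\|g\|_{L^\infty(\Omega_\delta)}+\|g\|_2)$. ∎

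## 3. The normal velocity near the wall

Let $\mathbb H=\{\zeta=s+ih:h>0\}$. Given $x$ with $\varepsilon=d(x)\le d_0$, use coordinates $\Gamma(s)+hn(s)$. Here $\Gamma$ parametrizes the boundary by arclength, $n$ is the inward normal, $(\Gamma',n)$ is positively oriented, and $x$ corresponds to $\zeta=i\varepsilon$. Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|\zeta|\le2d_0$ and is supported in $|\zeta|<3d_0$.

**Lemma 4.** There is $k\in L^1(\mathbb H)\cap L^{4/3}(\mathbb H)$ with

$$
\int_{\{h>1\}}k_+\le c_*:=\frac{3\sqrt3}{4\pi}<\frac12\tag{3.1}
$$

such that, with $k_\varepsilon=\varepsilon^{-1}k(\cdot/\varepsilon)$, the solution of (2.3) satisfies

$$
\Big|v(x)\cdot\nabla d(x)-\int_{\mathbb H}\chi k_\varepsilon g\,ds\,dh\Big|\le C\varepsilon^{3/2}\|g\|_4.\tag{3.2}
$$

*Proof.* Define

$$
\Phi(\zeta)=\frac1{2\pi}\Big[\frac1{\zeta-i}-\frac1{\zeta+i}-\frac{2i}{(\zeta+i)^2}\Big]=\frac{-2}{\pi(\zeta-i)(\zeta+i)^2},\qquad k=\operatorname{Im}\Phi,
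$$

$$
\psi=-\frac s{8\pi}\Big[\log\Big(1-\frac{4h}{|\zeta+i|^2}\Big)+\frac{4h}{|\zeta+i|^2}\Big].
$$

Clearly $k\in L^1\cap L^{4/3}$. The argument of the logarithm is $|\zeta-i|^2/|\zeta+i|^2$. We have

$$
\Delta\big(s\log|\zeta\mp i|^2\big)=\frac{4s}{|\zeta\mp i|^2},\qquad\Delta\frac{hs}{|\zeta+i|^2}=2\partial_h\frac s{|\zeta+i|^2},
$$

so $\Delta\psi=-\operatorname{Re}\Phi$. Also $\psi=\nabla\psi=0$ on $h=0$. Near $i$ we have $|\nabla^2\psi|\le C|\zeta-i|^{-1}$, and for $|\zeta|\ge2$ and $j\le2$ we have $|\nabla^j\psi|\le C|\zeta|^{-1-j}$.

*Proof of (3.1).* Let $\mathcal P(s,y)=y/(\pi(s^2+y^2))$. For $h>1$, Taylor's formula and the harmonicity of $\mathcal P$ give

$$
k=-\tfrac12\big[\mathcal P(s,h-1)-\mathcal P(s,h+1)+2\partial_y\mathcal P(s,h+1)\big]=\tfrac12\int_0^2a\,\partial_s^2\mathcal P(s,h-1+a)\,da.
$$

For $y>0$, the function $\partial_s^2\mathcal P$ is positive exactly when $|s|>y/\sqrt3$. Therefore

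$$
\int_{\mathbb R}(\partial_s^2\mathcal P)_+\,ds=2\,|\partial_s\mathcal P(y/\sqrt3,y)|=c_*y^{-2}.
$$

It follows that

$$
\int_{\{h>1\}}k_+\le\frac{c_*}2\int_0^2a\int_1^\infty\frac{dh}{(h-1+a)^2}\,da=c_*.
$$

*Proof of (3.2).* Put $\psi_\varepsilon=\varepsilon\psi(\cdot/\varepsilon)$ and

$$E=h\big(|k_\varepsilon|+|\nabla^2\psi_\varepsilon|\big)+|\nabla\psi_\varepsilon|.$$

By scaling, $\|E\|_{L^{4/3}(\mathbb H)}=C\varepsilon^{3/2}$.

Let $W=\chi\,(v\cdot\Gamma',v\cdot n)\in W_0^{1,4}(\mathbb H)$. With flat derivatives in $(s,h)$, we have $2\partial_{\bar\zeta}(W_1-iW_2)=\operatorname{div}W-i\operatorname{curl}W$. The only pole of $\varepsilon^{-1}\Phi(\zeta/\varepsilon)$ in $\mathbb H$ is $i\varepsilon$, with residue $1/(2\pi)$. The imaginary part of the Cauchy–Pompeiu formula is therefore

$$
W_2(i\varepsilon)=\int_{\mathbb H}\big(k_\varepsilon\operatorname{div}W+\Delta\psi_\varepsilon\operatorname{curl}W\big).
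$$

Let $\omega=\operatorname{curl}v$, computed in $\Omega$. Then $\operatorname{div}W-\chi g$ and $\operatorname{curl}W-\chi\omega$ are $O(h|\nabla v|+|v|)$. By Hardy's inequality and (2.4), these errors contribute at most $C\|E\|_{L^{4/3}}\|g\|_4$.

It remains to bound $\int\chi\omega\,\Delta\psi_\varepsilon$. Regard $\Psi=\chi\psi_\varepsilon$ as an element of $W_0^{2,4/3}(\Omega)$. Testing (2.3) with $\nabla^\perp\Psi$ gives $\int_\Omega\omega\,\Delta_x\Psi\,dx=0$. In normal coordinates,

$$\Delta_x\Psi\,dx=\big(\chi\Delta\psi_\varepsilon+O(E+\varepsilon^2)\big)\,ds\,dh,$$

because the metric is Euclidean up to $O(h)$ and $|\psi_\varepsilon|\le C\varepsilon^2$ on $\operatorname{supp}\nabla\chi$. Hence $|\int\chi\omega\,\Delta\psi_\varepsilon|\le C\varepsilon^{3/2}\|g\|_4$. ∎

## 4. Energy estimates

Consider a strong solution on $[0,T]$ whose data satisfy (H1)–(H3). Set

$$
D=\operatorname{div}u,\qquad p=P-\bar P,\qquad G=\nu D-p,\qquad I(T)=\frac1\nu\int_0^T\|G\|_\infty\,dt.
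$$

Sections 4–6 prove the following statement.

**Proposition 5.** If $\nu$ is sufficiently large and $I(T)\le1$, then $I(T)\le C\nu^{-1/4}$.

In these sections, all constants and the required size of $\nu$ depend only on $\Omega,\mu,\gamma,\alpha,M$. The constant $c>0$ may decrease from line to line. The present section does not use (H2).

### 4.1. Density and basic energy

For $j>1$ we have $\int\rho^jp=\int(\rho^j-\bar P^{j/\gamma})(P-\bar P)\ge0$. Hence

$$
\frac d{dt}\int\rho^j=-\frac{j-1}\nu\int\rho^j(p+G)\le\frac j\nu\|G\|_\infty\int\rho^j.
$$

Integrating and letting $j\to\infty$ gives

$$
\rho\le e^{I(T)}\|\rho_0\|_\infty\le eM.\tag{4.1}
$$

Let $Y=(\gamma-1)^{-1}\int\big(\rho^\gamma-1-\gamma(\rho-1)\big)$. We have $\int p(\rho-1)=\int(P-1)(\rho-1)\ge\|\rho-1\|_2^2$. Together with (4.1), this shows that $Y$, $\|\rho-1\|_2^2$ and $\|p\|_2^2$ are comparable. Moreover $\bar P-1=(\gamma-1)Y/|\Omega|$. The energy identity gives

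$$
\sup_t\big(\|\sqrt\rho\,u\|_2^2+Y\big)+\int_0^T\big(\|\nabla u\|_2^2+\nu\|D\|_2^2\big)dt\le C.\tag{4.2}
$$

### 4.2. Stokes decomposition

Put $F=\kappa D-p$, so that $\rho\dot u=\mu\Delta u+\nabla F$. Define

$$
A=\mu\|\nabla u\|_2^2+\kappa^{-1}\|F\|_2^2,\qquad B=\|\sqrt\rho\,\dot u\|_2.
$$

Write $(u,F)=(w,Q)+(v,R)$, using (2.2) with $f=\rho\dot u$ and (2.3) with $g=D$. Then

$$
G=Q+H,\qquad H:=R+\mu D,\qquad\Delta H=0.\tag{4.3}
$$

Since $\kappa D=p+Q+R$, estimate (2.4) gives, for large $\nu$,

$$
\|w\|_{H^2}+\|Q\|_{H^1}\le CB,\qquad\|D\|_r\le\frac C\nu\big(\|p\|_r+\|Q\|_r\big)\quad(r=2,4).
$$

Consequently

$$
A+\|G\|_2^2\le C(B^2+\nu^{-2}Y).\tag{4.4}
$$

We also have $\|\nabla w\|_2\le C\sqrt A$, $\|Q\|_2\le C\sqrt{\nu A}$ and $\|p\|_4^2\le C\sqrt Y$. Ladyzhenskaya's inequality therefore yields

$$
\|\nabla u\|_4^2+\nu^{-1/2}\|F\|_4^2\le C\big(\sqrt A\,B+\nu^{-2}\sqrt Y\big).\tag{4.5}
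$$

### 4.3. The first estimate

Test the momentum equation with $\dot u$, which vanishes on the wall. We use

$$
\operatorname{div}\dot u=\dot D+D^2-2\det\nabla u,\qquad\kappa\dot D=\dot F-\gamma PD-\bar P',\qquad\bar F=0,
$$

and the matrix identity $(\nabla u)^2=D\nabla u-(\det\nabla u)\mathrm{Id}$. The result is

$$
\frac{A'}2+B^2=-\mu\int D\Big(\frac{|\nabla u|^2}2-\det\nabla u\Big)+\frac1\kappa\int FD\Big(\gamma P-p-\frac F2\Big)+2\int(Q+R)\det\nabla u.
$$

By (2.1) and (2.4), the right side is at most

$$
C\|\nabla u\|_2\big(\|\nabla u\|_4^2+\nu^{-1}\|F\|_4^2\big)+C\nu^{-1/2}A+CB\|\nabla u\|_2^2.
$$

Apply (4.5), Young's inequality and (4.4). For large $\nu$,

$$
A'+cA+\tfrac12B^2\le C\|\nabla u\|_2^2A+C\nu^{-2}Y.\tag{4.6}
$$

Since $Y'=-\int pD=-\nu^{-1}\int p(p+G)$, estimate (4.4) also gives

$$
Y'+c\nu^{-1}Y\le C\nu^{-1}B^2.\tag{4.7}
$$

Let $Z=A+KY/\nu$ with a sufficiently large fixed $K$. For large $\nu$,

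$$Z'+c\nu^{-1}Z+\tfrac14B^2\le C\|\nabla u\|_2^2Z.$$

We have $Z(0)\le C\nu$, and $\int_0^{\min(1,T)}Z\,dt\le C$ by (4.2). Introduce the weight

$$\sigma(t)=\min\{t+\nu^{-1},1\}.$$

Multiplying by $\sigma e^{ct/\nu}$ and applying Grönwall's inequality gives

$$
\sup_t\sigma e^{ct/\nu}A+\int_0^T\sigma e^{ct/\nu}B^2\,dt\le C.\tag{4.8}
$$

Because $\sigma\ge1/\nu$, (4.7) now implies

$$
Y(t)\le Ce^{-ct/\nu}.\tag{4.9}
$$

Returning to (4.6), we obtain for $t\ge1$

$$
A(t)+\int_t^{\min(t+1,T)}B^2\,ds\le C\big(e^{-ct}+\nu^{-2}e^{-ct/\nu}\big).\tag{4.10}
$$

Apply Cauchy–Schwarz on unit intervals and sum. Together with (4.8), this gives

$$
\int_{t_0}^TB\,dt\le C(t_0)\qquad(t_0>0).\tag{4.11}
$$

Finally, for $s\le1$, (4.5) and (4.8) give $\|u(s)\|_\infty\le Cs^{-1/2}(sB^2)^{1/4}+C$. By Hölder's inequality,

$$
\int_0^t\|u\|_\infty\,ds\le Ct^{1/4}\qquad(t\le1).\tag{4.12}
$$

### 4.4. The regular part of the flux

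In Hoff's second estimate we can afford a polynomial loss in $\nu$. Write $\rho\dot u^i=\partial_j\Sigma_{ij}$, where $\Sigma_{ij}=\mu\partial_ju^i+(\kappa D-P)\delta_{ij}$. Then

$$
\partial_t(\rho\dot u^i)+\operatorname{div}(\rho\dot u^iu)=\partial_j\big(\dot\Sigma_{ij}+D\Sigma_{ij}-\Sigma_{il}\partial_lu^j\big)=(\mathcal L\dot u)^i+\partial_j\mathcal E_{ij},
$$

with $|\mathcal E|\le C(\nu|\nabla u|^2+|\nabla u|)$. Test with $\dot u\in L^2(0,T;H_0^1)$. By (4.4), (4.5) and $A\le C\nu$,

$$
(B^2)'+\mu\|\nabla\dot u\|_2^2\le C\big(\nu^2\|\nabla u\|_4^4+\|\nabla u\|_2^2\big)\le C\big(\nu^3B^2+\nu^{-2}Y\big).
$$

Hence (4.8) and (4.9) give

$$
\int_0^T\min(t,1)\,e^{ct/\nu}\|\nabla\dot u\|_2^2\,dt\le C\nu^3.
$$

By (2.4) and interpolation between $L^2$ and $L^4$,

$$
\|Q\|_{C^{1/16}}\le C\|\rho\dot u\|_{32/15}\le CB^{7/8}\|\nabla\dot u\|_2^{1/8}.
$$

Integrate in time using Hölder's inequality with exponents $16/7$, $16$, $2$. The range $t\le1$ contributes at most $C\nu^{7/16+3/16}$, and the range $t\ge1$ at most $C\nu^{3/16+1/2}$. Thus

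$$
\int_0^T\|Q\|_{C^{1/16}}\,dt\le C\nu^{3/4}.\tag{4.13}
$$

## 5. Vacuum stays away from the wall

Let $X(t,y)$ be the flow of $u$ and $J$ its Jacobian. The flow fixes each boundary point, $J'=JD$, and $\rho(t,X)J=\rho_0$. Enlarging $M$ if necessary, we may assume that

$$K_t=X\big(t,\{d\ge1/M\}\big)$$

is nonempty. Below, $\vartheta(t)$ denotes a nonnegative function, which may change from line to line, satisfying

$$\int_0^T\vartheta\,dt\le C\nu.$$

**Lemma 6.** Outside $K_t$ we have $\rho\ge c$ and $|p|\le\vartheta(t)$. Moreover, there is a function $g$, vanishing outside $K_t$, such that

$$
0\le g\le1,\qquad\|g(t)\|_1\le Ce^{-t/\nu},\qquad\|\nu D+g\|_\infty\le\vartheta(t).\tag{5.1}
$$

*Proof.* Write $\nu D=P-1+f$, where $f=G+1-\bar P$, and let $\varphi=\|f\|_\infty$. By $I(T)\le1$ and (4.9), $\int_0^T\varphi\,dt\le C\nu$. Thus $\varphi$, $e^{-ct/\nu}$ and $\nu^{-1}\int_0^te^{-c(t-s)/\nu}\varphi(s)\,ds$ are all functions of type $\vartheta$.

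On a trajectory with positive density, $z=\log\rho$ solves

$$\nu z'=-(e^{\gamma z}-1)-f.$$

Hence $\nu(z_+)'\le-z_++\varphi$, and so $(P-1)_+\le\vartheta$ everywhere.

Also $\nu(z_-)'\le\varphi$. On trajectories starting in $\Omega_{1/M}$, (H2) therefore gives $z\ge-C$, and then $\nu|z|'\le-c|z|+\varphi$. Thus $\rho\ge c$ and $|P-1|+|p|\le\vartheta$ outside $K_t$.

Now take any trajectory, including one in vacuum. When $J>\rho_0$ we have $\rho<1$ and $P\le\rho$. Therefore

$$
\nu(J-\rho_0)'=J(P-1+f)\le-(1-\varphi)(J-\rho_0)+\varphi\rho_0.
$$

Grönwall's inequality gives $(J-\rho_0)_+\le Ce^{-t/\nu}+\rho_0\vartheta$. Divide by $J$ and use $(1-P)_+\le\gamma(1-\rho)_+$ to obtain

$$(1-P)_+\le C_0e^{-t/\nu}J^{-1}+\vartheta.$$

Regard $J$ as a function of the Eulerian position, so that $\int_\Omega J^{-1}dx=|\Omega|$. Then

$$g=1_{K_t}\min\big\{(1-P)_+,\,C_0e^{-t/\nu}J^{-1}\big\}$$

satisfies (5.1). ∎

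In particular, $\|g\|_4\le Ce^{-t/(4\nu)}$ and $\int_0^T\|D\|_4\,dt\le C$.

**Lemma 7.** There is $\delta_1\in(0,1/M]$, independent of $\nu$ and $T$, such that $m(t):=\operatorname{dist}(K_t,\partial\Omega)\ge\delta_1$ on $[0,T]$.

*Proof.* By (4.12), $m\ge1/(2M)$ up to a fixed time $t_0>0$. The function $m$ is positive and Lipschitz. At almost every time with $m<d_0$, we have $m'=u(x)\cdot\nabla d(x)$ at a point $x\in K_t$ with $d(x)=m$.

Apply Lemma 3 to $w$ and Lemma 4 to $v$, whose divergence is $D$. By (5.1),

$$
-\frac{m'}m\le\frac1{\nu m}\int_{\mathbb H}\chi k_mg+b_0(t),\qquad b_0=C\Big(B+\|D\|_4+\frac\vartheta\nu\Big).
$$

By (4.11), $\int_{t_0}^Tb_0\,dt\le C$.

We bound the integral in two ways. Since $0\le g\le1$ and $g=0$ for $h<m$, (3.1) gives

$$m^{-1}\int\chi k_mg\le c_*.$$

Since $\|k_m\|_{L^{4/3}}=Cm^{1/2}$, Hölder's inequality gives

$$m^{-1}\int\chi k_mg\le Cm^{-1/2}e^{-t/(4\nu)}.$$

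Thus $\ell=(\log(d_0/m))_+$ satisfies

$$
\ell'\le\nu^{-1}\min\big\{c_*,\,Ce^{\ell/2-t/(4\nu)}\big\}+b_0\qquad(t>t_0).
$$

The first entry of the minimum yields $\ell\le C+c_*t/\nu$. Inserting this in the second gives

$$
\ell'\le C\nu^{-1}e^{-(1-2c_*)t/(4\nu)}+b_0.
$$

Because $c_*<1/2$, the integral of the right side is at most $C$. Hence $\ell\le C$. ∎

Lemmas 6 and 7 imply

$$
\int_0^T\big(\|D\|_{L^\infty(\Omega_{\delta_1})}+\|D\|_4\big)\,dt\le C.\tag{5.2}
$$

## 6. The harmonic part of the flux

### 6.1. The flow near the wall

Let $x,x'\in\overline{\Omega_{\delta_1/2}}$, $r=|x-x'|$, and now put $\ell=\log(L/r)\ge1$. In Lemma 3, use $B\sqrt\ell\le B\ell$ for $t>1$, and $B\sqrt\ell\le\sigma B^2\ell+\sigma^{-1}$ for $t\le1$. This gives

$$
|u(x)-u(x')|\le r\big(a(t)\ell+b(t)\big),\qquad b=C\sigma^{-1}1_{\{t\le1\}},
$$

with $a\ge0$. By (4.8), (4.11) and (5.2), there is a constant $C_1$ such that

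$$
\int_0^Ta\,dt\le C_1,\qquad\int_0^Tb\,dt\le C_1\log\nu.
$$

While two trajectories stay in $\overline{\Omega_{\delta_1/2}}$, their separation therefore satisfies

$$
\ell'\le a\ell+b.\tag{6.1}
$$

We claim that there is a fixed $\delta_2\in(0,\delta_1/4)$ such that

$$
X(t,y)\in\Omega_{\delta_2}\quad\Longrightarrow\quad X(s,y)\in\Omega_{\delta_1/2}\ \text{ for all }s\le t.\tag{6.2}
$$

By (4.12), choose $t_1>0$ so that particles move less than $\delta_1/4$ during $[0,t_1]$. This settles the case $t\le t_1$.

For $t>t_1$, compare $X(\cdot,y)$ with the stationary boundary point nearest to $X(t,y)$. Since $\int_{t_1}^Tb\,dt\le C$, (6.1) gives

$$\ell(s)\ge e^{-C_1}\log(L/\delta_2)-C$$

for $s\in[t_1,t]$, as long as $r\le\delta_1/4$ on $[s,t]$. For small $\delta_2$ this forces $r(s)\le\delta_1/8$. A continuity argument and the choice of $t_1$ prove (6.2).

Define

$$
\beta_0=\min\Big\{\alpha,\frac1{16},\frac1{8C_1}\Big\},\qquad\beta(t)=\beta_0\exp\Big(-\int_0^ta\,ds\Big)\in[\beta_0e^{-C_1},\beta_0].
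$$

For two trajectories lying in $\Omega_{\delta_2}$ at time $t$, (6.1) and (6.2) give $(\beta\ell)'\le\beta_0b$ on $[0,t]$. Hence

$$
r(s)^{\beta(s)}\le C\nu^{1/8}r(t)^{\beta(t)}\qquad(0\le s\le t).\tag{6.3}
$$

### 6.2. Proof of Proposition 5

Set

$$
N(t)=\|G(t)\|_{C^{\beta(t)}(\Omega)},\qquad\mathcal N=\frac1\nu\int_0^TN\,dt.
$$

The number $\mathcal N$ is finite, because $G\in L^2(0,T;W^{1,q})$ and $\beta_0\le1-2/q$.

Take two trajectories as in (6.3), and let $z$ be the difference of their values of $\log\rho$. On both, $c\le\rho\le C$ and $\nu(\log\rho)'=-(P-\bar P+G)$. Since $P$ is an increasing function of $\log\rho$, with derivative at least $c$ in this range,

$$
\nu|z|'\le-c|z|+Nr^\beta,\qquad|z(0)|\le Cr(0)^{\beta_0}.
$$

Integrate, use (6.3), and add the bound for $|p|$ from Lemma 6. This gives

$$
\|p(t)\|_{C^{\beta(t)}(\Omega_{\delta_2})}\le\vartheta(t)+C\nu^{1/8}\Big(e^{-ct/\nu}+\frac1\nu\int_0^te^{-c(t-s)/\nu}N(s)\,ds\Big).
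$$

Since $D=(p+G)/\nu$, it follows that

$$
\int_0^T\|D\|_{C^{\beta(t)}(\Omega_{\delta_2})}\,dt\le C\nu^{1/8}(1+\mathcal N).\tag{6.4}
$$

The function $H$ in (4.3) is harmonic, so its Hölder norm in $\Omega$ is controlled by that of its boundary values. By (2.5),

$$
\|H\|_{C^{\beta(t)}(\Omega)}\le C\|R+\mu D\|_{C^{\beta(t)}(\partial\Omega)}\le C\big(\|D\|_{C^{\beta(t)}(\Omega_{\delta_2})}+\|D\|_2\big).
$$

Combining this with (4.13), (5.2) and (6.4), we find

$$
\mathcal N\le C\nu^{-1/4}+C\nu^{-7/8}(1+\mathcal N).
$$

For large $\nu$, therefore, $I(T)\le\mathcal N\le C\nu^{-1/4}$. ∎

## 7. Proof of Theorem 1

**(b)** The function $I$ is continuous and $I(0)=0$. For large $\nu$, Proposition 5 gives $I(T)\le C\nu^{-1/4}\le1/2$ for all $T<T^*$. By (4.1) and the continuation criterion, $T^*=\infty$. The stated bounds follow from (4.1) and (4.8)–(4.10).

**(a)** Extend $\rho_0$ across the wall by even reflection in normal coordinates. Mollify, add $1/n$, and divide by the mean. This produces smooth positive densities $\rho_0^n\to\rho_0$ in $L^1$, with $\limsup\|\rho_0^n\|_\infty\le\|\rho_0\|_\infty$. Choose $u_0^n\in C_c^\infty$ converging to $u_0$ in $H_0^1$.

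These data satisfy (H3). They also satisfy (H1) and (H2) with a constant depending only on $M$ and $\Omega$. Part (b) thus gives global solutions with bounds independent of $n$.

We now use the Lions–Feireisl compactness theorem [8]. For $\gamma>1$ in two dimensions, a sequence of renormalized solutions with bounded energy and strongly convergent initial densities has a subsequence converging to a weak solution, with the densities converging strongly in $L^1$. The energy inequality and our bounds pass to the limit by lower semicontinuity.

**(c)** By (4.1) and (4.2), along a subsequence $\rho^\nu\rightharpoonup\rho$ weakly-$*$ in $L^\infty$ and $u^\nu\rightharpoonup u$ in $L^2(0,\infty;H_0^1)$, with $\operatorname{div}u=0$.

Fix $0<t_0<T$. By (4.8), both $\partial_t\rho^\nu$ and

$$\partial_t(\rho^\nu u^\nu)=(\mathcal Lu^\nu-\nabla P^\nu)-\operatorname{div}(\rho^\nu u^\nu\otimes u^\nu)$$

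are bounded in $L^2(t_0,T;H^{-1})$. Hence $\rho^\nu$ and $\rho^\nu u^\nu$ are relatively compact in $C([t_0,T];H^{-1})$. Pairing them with $u^\nu$ identifies the limits of $\rho^\nu u^\nu$ and $\rho^\nu u^\nu\otimes u^\nu$ as $\rho u$ and $\rho u\otimes u$.

Both products are bounded in $L^\infty(0,T;L^1)$, so $(0,t_0)$ contributes only $O(t_0)$ to their integrals. We can therefore pass to the limit in the continuity equation with its initial datum. For every divergence-free $\phi\in C_c^\infty([0,\infty)\times\Omega)$ we also obtain

$$
\iint\big(\rho u\cdot\phi_t+\rho u\otimes u:\nabla\phi-\mu\nabla u:\nabla\phi\big)+\int\rho_0u_0\cdot\phi(0)=0.
$$

This is the weak form of the incompressible problem.

**(d)** Suppose $T\le\tau\nu$ and $I(T)\le1$. Section 4 is unchanged. Since $\nu D=p+G$, we have $\int_0^T\|D\|_\infty\,dt\le C(\tau)$. Thus (5.2) holds with $\delta_1=1/M$, and Section 6.1 applies.

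In Section 6.2, let $z$ be the difference of the densities instead of their logarithms. Then

$$\nu|z|'\le(C+\|G\|_\infty)|z|+CNr^\beta.$$

Grönwall's inequality and (6.3) give $\|p(t)\|_{C^{\beta(t)}(\Omega_{\delta_2})}\le C(\tau)\nu^{1/8}(1+\mathcal N)$. This implies (6.4), and the remaining arguments are unchanged. For (c), the intervals $[0,\tau\nu]$ exhaust $[0,\infty)$. ∎

## 8. Proof of Theorem 2

This section is independent of Sections 3–7. Write $B_r^+=B_r(0)\cap\mathbb H$. After a dilation of $x$ and $t$, which only rescales the viscosities, we may assume that $\Omega\cap B_1=B_1^+$ and that the formula for $\rho_0$ holds there.

Suppose a solution satisfying (1.2) exists. Constants may now depend on this solution. By the renormalization theorem of DiPerna and Lions [19], $P\in C([0,T];L^1)$, $P(0)=\rho_0^\gamma$, and

$$
P_t+\operatorname{div}(Pu)+(\gamma-1)P\operatorname{div}u=0.\tag{8.1}
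$$

### Step 1. The velocity near the origin

Identify $x$ with $z=x_1+ix_2$. Bars now denote complex conjugation. For bounded $f$ with bounded support in $\mathbb H$, define $V[f]=V_1+iV_2$ by

$$
\phi(z)=\frac1{2\pi}\int_{\mathbb H}\frac{f(\zeta)}{z-\bar\zeta}\,dA,\qquad
\nu V=\frac1{2\pi}\int_{\mathbb H}\frac{f(\zeta)}{\bar z-\bar\zeta}\,dA-\phi+\frac{\nu-\mu}{\nu+\mu}(z-\bar z)\overline{\phi'}.
$$

Then $V=0$ on the real axis. Computing $2\partial_zV=\operatorname{div}V+i\operatorname{curl}V$ gives

$$
\nu\operatorname{div}V-f+i\mu\operatorname{curl}V=-\frac{4\mu}{\nu+\mu}\phi'.\tag{8.2}
$$

The Cauchy–Riemann equations for the right side say that $\mathcal LV=\nabla f$. The energy estimate for $f\in C_c^\infty(\mathbb H)$, followed by approximation, gives $\|\nabla V\|_{L^2(\mathbb H)}\le C\|f\|_{L^2(\mathbb H)}$.

If $f=0$ in $B_{2r}^+$, differentiating the kernels gives $|\nabla^2V|\le C\|f\|_\infty/r$ in $B_r^+$. In this case $\partial_1V(0)=0$, so $\partial_2V(0)=(-\operatorname{curl}V,\operatorname{div}V)(0)$. Formula (8.2) yields

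$$
\partial_2V(0)=\int_{\mathbb H}f(y)\frac{\mathbf k(\theta)}{|y|^2}\,dy,\qquad\mathbf k(\theta)=\frac2{\pi(\nu+\mu)}\Big(-\sin2\theta,\ \frac\mu\nu\cos2\theta\Big),
$$

where $\theta$ is the polar angle of $y$.

The field $U=u-V[P1_{B_1^+}]$ vanishes on the flat boundary and solves $\mathcal LU=\mathcal Lu-\nabla P$ in $B_1^+$. By (1.2) and boundary regularity for the Lamé system,

$$n(t):=\|U(t)\|_{H^2(B_{1/2}^+)}\in L^2(0,T).$$

Define

$$a(r,t)=\int_{B_1^+\setminus B_r}P(t,y)\,\frac{\mathbf k(\theta)}{|y|^2}\,dy.$$

For fixed $\Lambda\ge1$ and small $r$, we claim that

$$
r^{-1}\big\|\nabla\big(u-x_2a(r,t)\big)\big\|_{L^2(B_{\Lambda r}^+)}\le C_\Lambda\big(1+n(t)\sqrt{\log(1/r)}\big).\tag{8.3}
$$

To see this, split $P1_{B_1^+}$ at radius $2\Lambda r$. The inner part contributes at most $C_\Lambda$, by the $L^2$ estimate. The outer part, after subtracting $x_2a(r,t)$, also contributes at most $C_\Lambda$. This follows from the second-derivative bound and $|a(r,t)-a(2\Lambda r,t)|\le C_\Lambda$. For $U$, use Hölder's inequality and $\|\nabla U\|_{L^j(B_{1/2}^+)}\le C\sqrt j\,n(t)$ with $j=\log(1/r)$.

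### Step 2. Rescaling

Fix any $S>0$. For large $N$, $\ell\in(0,1]$, $s\in[0,S]$ and $r=e^{-N\ell}$, set

$$
P_N^\ell(s,y)=P(s/N,ry),\qquad u_N^\ell(s,y)=\frac{u(s/N,ry)}{Nr},\qquad a_N(\ell,s)=\frac{a(r,s/N)}N.
$$

The pair $(P_N^\ell,u_N^\ell)$ solves (8.1). By (8.3) and Poincaré's inequality, for fixed $\ell$ and $\Lambda$,

$$
\|u_N^\ell-y_2a_N(\ell,\cdot)\|_{L^1(0,S;H^1(B_\Lambda^+))}\le C_\Lambda\Big(\frac SN+\sqrt S\,\|n\|_{L^2(0,S/N)}\Big)\longrightarrow0.\tag{8.4}
$$

Since $P$ is bounded, the functions $a_N$ are uniformly bounded and uniformly Lipschitz in $\ell$. Pass to a subsequence such that $a_N(\ell,\cdot)\rightharpoonup\mathbf a(\ell,\cdot)$ weakly-$*$ in $L^\infty(0,S)$ for every $\ell$.

Fix $\ell$. By (8.1) and (8.4), the integrals of $P_N^\ell$ against test functions in $\mathbb H$ are equicontinuous in $s$. Thus subsequences converge weakly-$*$ in $y$, uniformly in $s$. Because $a_N$ does not depend on $y$, every such limit solves (8.1) with velocity $y_2\mathbf a(\ell,s)$. Its initial value is the zero-homogeneous function

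$$P_0(y)=(1+\eta y_2^2/|y|^2)^\gamma.$$

The flow of this velocity is $y\mapsto(y_1+\xi y_2,my_2)$, where

$$
\partial_sm=\mathbf a_2m,\qquad\partial_s\xi=\mathbf a_1m,\qquad m(\ell,0)=1,\qquad\xi(\ell,0)=0.\tag{8.5}
$$

The limiting linear equation has a unique bounded solution. Hence, without further extraction, for every $\ell$ and $s$,

$$
P_N^\ell(s,\cdot)\rightharpoonup m^{-\gamma}P_0(my_1-\xi y_2,\,y_2).\tag{8.6}
$$

Since $P_0\ge1$, this implies

$$
m\ge m_*:=\|\rho\|_{L^\infty((0,T)\times\Omega)}^{-1}>0.\tag{8.7}
$$

### Step 3. The limit system compresses without bound

Polar coordinates and Fubini's theorem give

$$
a_N(\ell,s)=\int_0^\ell\int_{B_1^+\setminus B_{1/e}}P_N^{\ell'}(s,y)\frac{\mathbf k(\theta)}{|y|^2}\,dy\,d\ell'+O(1/N).
$$

By (8.6) and dominated convergence,

$$
\mathbf a(\ell,s)=\int_0^\ell\mathcal A\big(\xi(\ell',s),m(\ell',s)\big)\,d\ell',\tag{8.8}
$$

where

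$$
\mathcal A(\xi,m)=m^{-\gamma}\int_0^\pi P_0(m\cos\theta-\xi\sin\theta,\sin\theta)\,\mathbf k(\theta)\,d\theta.
$$

The function $\mathcal A$ is smooth on $\mathbb R\times(0,\infty)$. The symmetry $\theta\mapsto\pi-\theta$ gives $\mathcal A_1(0,m)=0$. By (8.5), $\xi$ and $\log m$ are bounded on $(0,1]\times[0,S]$. Therefore

$$\sup_\ell|\xi(\ell,s)|\le C_S\int_0^s\sup_\ell|\xi(\ell,s')|\,ds',$$

and so $\xi\equiv0$.

For each $m>0$, the function $P_0(m\cos\theta,\sin\theta)$ is strictly increasing in $\sin^2\theta$. The function $\cos2\theta=1-2\sin^2\theta$ is strictly decreasing in $\sin^2\theta$ and has mean zero. Hence $\mathcal A_2(0,m)<0$.

By (8.5) and (8.8), it follows that $m\le1$. On the compact interval $[m_*,1]$ we have $\mathcal A_2(0,m)\le-c_0$, with $c_0>0$ independent of $S$. Taking $\ell=1$ in (8.5) and (8.8) gives

$$m(1,S)\le e^{-c_0S}.$$

For large $S$ this contradicts (8.7). ∎
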